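\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}

\title{On the $N$-body clusters of bosons at a narrow Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Preis, and Son predicted that three-dimensional bosons at a narrow Feshbach resonance form self-bound clusters with energy of order $-N^3$, in a window of detunings of width of order $N^2$. We prove this for large $N$ in the zero-range two-channel model. We construct the Hamiltonian for every $N$ and show that its ground state energy at detuning $\nu=O(N^2)$ is $N^3e(\nu/N^2)+O(N^{23/8})$, where $e$ is the energy of a classical atom--molecule soliton. An $N$-body bound state exists for all large $N$ when $\nu/N^2$ stays inside the classical binding window. The upper edge of the window is asymptotically exact. For even $N$ the lower edge is located up to a constant factor.
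\end{abstract}

\noindent
{\bf Keywords:} Zero-range interactions, two-channel model, narrow Feshbach resonance, renormalisation, $N$-body bound states, mean-field limit.

\section{Introduction}

Near a narrow Feshbach resonance two atoms interact by turning, for a while, into a tightly bound molecule. If the size of the molecule and all background scattering are neglected, a system of identical bosons is governed in suitable units by the formal Hamiltonian
\begin{equation}\label{eq:formal}
\int_{\R^3}\Big(\nabla a^*\!\cdot\nabla a+\tfrac12\nabla b^*\!\cdot\nabla b+\nu\,b^*b-b^*aa-a^*a^*b\Big)\ud x\,.
\end{equation}
Here $a$ and $b$ are the atomic and molecular Bose fields, and $\nu$ is the \emph{detuning}. The number $N$ of atoms, free or bound in molecules, is conserved. The value $\nu=0$ corresponds to infinite scattering length.

The many-body problem for \eqref{eq:formal} has three parts.
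\begin{itemize}
\item[1.] The conversion happens at a point, so $\nu$ needs an infinite renormalisation. One must show that this two-body subtraction defines a semi-bounded self-adjoint operator for every $N$.
\item[2.] One then asks how the ground state energy $E_N(\nu)$ depends on $N$. Replacing the fields by functions gives $E_N(\nu)\approx N^3e(\nu/N^2)$, with $e$ defined in \eqref{eq:e} below. This replacement ignores pair correlations whose kinetic energy is infinite.
\item[3.] Last, one asks whether the $N$ particles are bound, that is, whether $E_N$ lies strictly below the energy of every break-up into two fragments. The leading asymptotics does not decide this, since removing one atom changes the energy only by $O(N^2)$.
\end{itemize}
Wang, Preis, and Son \cite{WPS} answered the last two questions within mean-field theory. The aim of this work is to prove their large-$N$ predictions for the model \eqref{eq:formal}.

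Section \ref{sec:history} reviews the earlier work. In Section \ref{sec:model} we construct the Hamiltonian as a norm-resolvent limit (Theorem \ref{thm:construction}). In Section \ref{sec:energy} we prove the cubic law with a power-saving error (Theorem \ref{thm:energy}). The lower bound has two steps. Completing a square removes the high momenta together with the counterterm. What remains is bounded by a classical energy, one occupation-number configuration at a time.

Section \ref{sec:clusters} concerns binding (Theorem \ref{thm:clusters}). There we show that $E_N$ is almost concave in $N$, which turns the asymptotics of $E_N$ into a bound on $E_{N+1}-E_N$. Section \ref{sec:final} translates the results into physical units and lists what is left open.

\section{A retrospective on zero-range bosons and narrow resonances}\label{sec:history}

For bosons in three dimensions, a contact interaction specified by the scattering length alone does not give a stable theory. Thomas \cite{Thomas} found that three particles collapse. Minlos and Faddeev \cite{MF} showed that the three-body Hamiltonian needs an additional parameter and is unbounded below.

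A narrow resonance has a second two-body length, $R^*$. Petrov \cite{Petrov} showed that the scattering length and $R^*$ determine the three-body problem completely, and Gogolin, Mora, and Egger \cite{GME} treated that problem analytically. Pricoupenko \cite{Pricoupenko} considered arbitrary $N$ and argued that the zero-range two-channel model is bounded below.

The classical field theory of \eqref{eq:formal} has three-dimensional solitons, studied for atomic and molecular condensates by Drummond, Kheruntsyan, and He \cite{DKH}. Wang, Preis, and Son \cite{WPS} identified such solitons with the $N$-body clusters. They found that the binding energy per particle grows like $N^2$, and that the cluster exists for $\nu_-(N)<\nu<\nu_+(N)$ with $|\nu_\pm(N)|$ of order $N^2$. We know of no proof of these statements. Their planar, single-channel counterpart is the prediction of Hammer and Son \cite{HS}, for which we refer to the recent work of Frank and Seiringer \cite{FS}.

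On the mathematical side, particle creation at a point has been realised through interior-boundary conditions \cite{LSTT,Lampart}, and a renormalised Lee model is analysed in \cite{CMNP}. In those models the number of sources is fixed. In \eqref{eq:formal} every molecule is a source, and their number is variable and of order $N$.

Several of our tools are classical. Non-unitary dressing transformations go back to Glimm \cite{Glimm}. Controlling high momenta by kinetic energy is familiar from the polaron \cite{LY}, and the split into a diagonal and an exchange term is standard for point interactions, see e.g.\ \cite{MS}. We also use Barta's inequality \cite{Barta}, localisation in the particle number \cite{LS}, a double-commutator sum rule, and the geometric proof of the HVZ theorem \cite{CFKS}.

\section{The zero-range two-channel Hamiltonian}\label{sec:model}

\subsection{The model with a cut-off}

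Let $a_k$ and $b_P$, with $k,P\in\R^3$, be the annihilation operators on the tensor product of two bosonic Fock spaces over $L^2(\R^3)$. Let $N_a,N_b$ be the number operators, $\cN=N_a+2N_b$, and let $\cH_N$ be the subspace where $\cN=N$. Put
\[
T_a=\int k^2a_k^*a_k\ud k\,,\qquad T_b=\int\tfrac12P^2\,b_P^*b_P\ud P\,,\qquad H_0=T_a+T_b\,.
\]
We write $\langle X\rangle=\langle\Psi,X\Psi\rangle$ and $\gamma=(2\pi)^{-3/2}$. For a pair of momenta $k,k'$ we always set $P=k+k'$ and $q=\frac12(k-k')$, so that $k^2+k'^2=2q^2+\frac12P^2$. For real even $\varphi\in L^2(\R^3)$, the operator
\[
B(\varphi)=\gamma\iint\varphi(q)\,b_{k+k'}^*a_ka_{k'}\ud k\ud k'
\]
preserves $\cH_N$ and has norm at most $CN^{3/2}\|\varphi\|_2$ there.

Fix a real, even, compactly supported $\zeta$ with $|\zeta|\leqslant1$ and $\zeta=1$ on the unit ball. Let $\zeta_\Lambda=\zeta(\cdot/\Lambda)$ and $A_\Lambda=B(\zeta_\Lambda)$, and define
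\begin{equation}\label{eq:HL}
H^\Lambda=H_0+(\nu+c_\Lambda)N_b-A_\Lambda-A_\Lambda^*\,,\qquad c_\Lambda=\gamma^2\int\frac{\zeta_\Lambda(q)^2}{q^2}\ud q\,.
\end{equation}
Its restriction $H_N^\Lambda$ to $\cH_N$ is self-adjoint on $\cD(H_0)$. We denote the bottom of its spectrum by $E_N^\Lambda$. We shall repeatedly use
\begin{equation}\label{eq:integral}
\gamma^2\int\Big(\frac1{q^2}-\frac1{q^2+\omega}\Big)\ud q=\frac{\sqrt\omega}{4\pi}\,,\qquad\omega>0\,.
\end{equation}

\subsection{Removal of the cut-off}

\begin{theorem}\label{thm:construction}
For every $N$ and $\nu\in\R$, the operators $H_N^\Lambda$ converge in the norm-resolvent sense as $\Lambda\to\infty$. The limit $H_N$ is self-adjoint, bounded below, and independent of $\zeta$. Moreover $E_N^\Lambda\to E_N:=\inf\sigma(H_N)$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $N$ and $\nu$. Let $\varphi_\Lambda(q)=\zeta_\Lambda(q)/(2q^2+1)$ and $D=D_\Lambda=B(\varphi_\Lambda)^*$. On $\cH_N$ the operator $D_\Lambda$ is bounded and nilpotent, and it converges in norm as $\Lambda\to\infty$. The commutator $[H_0,D]=A_\Lambda^*-D$ is bounded and commutes with $D$. Hence $e^{\pm D}$ preserve $\cD(H_0)$, and
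\[
(H_0-A_\Lambda^*)\,e^D=e^D(H_0-D)\,.
\]
Furthermore $b_P$ commutes with $D$, and $a_ke^D=e^D(a_k+C_k)$ with
\[
C_k=2\gamma\int\varphi_\Lambda\big(\tfrac{k-p}2\big)\,a_p^*\,b_{k+p}\ud p\,.
\]
Normal ordering $(a_k+C_k)(a_{k'}+C_{k'})$ gives
\[
A_\Lambda e^D=c_\Lambda'N_b\,e^D+\int b_P^*\,e^D\,Y_P\ud P\,,\qquad c'_\Lambda=2\gamma^2\int\zeta_\Lambda\varphi_\Lambda\ud q\,,
\]
where
\[
Y_P=\gamma\int\zeta_\Lambda(q)\,\big(a_ka_{k'}+2C_ka_{k'}+C_kC_{k'}\big)\ud q\,.
\]
Therefore $H^\Lambda e^D=e^D(H_0+W_\Lambda)$, with
\[
W_\Lambda=-D+e^{-D}\Big((\nu+c_\Lambda-c_\Lambda')N_b\,e^D-\int b_P^*\,e^D\,Y_P\ud P\Big).
\]
By \eqref{eq:integral}, $c_\Lambda-c_\Lambda'$ converges. We claim that $W_\Lambda(H_0+1)^{-9/10}$ converges in norm. Since $\|\int b_P^*\Phi_P\ud P\|^2\leqslant N\int\|\Phi_P\|^2\ud P$, it suffices to study $\int\|Y_P\Psi\|^2\ud P$.

Each of the three terms of $Y_P$ annihilates two particles, of momenta $Q=(Q_1,Q_2)$. It creates $j\in\{0,1,2\}$ atoms, of momenta $p=(p_1,\dots,p_j)$. Up to a constant its kernel is
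\[
F_\Lambda=\zeta_\Lambda(q)\,\varphi_\Lambda(r_1)\cdots\varphi_\Lambda(r_j)\,,
\]
where $r_i$ is the relative momentum in the $i$-th factor $C$. The map $(P,p,q)\mapsto(Q,r)$ is a linear bijection, and $Q_1-q$ depends only on $(P,p)$. Bound the creation operators as above, and apply Cauchy--Schwarz in $q$ with the integrable weight $(1+Q_1^2)^{-8/5}$. For such a term $Y_P[F]$, with any kernel $F$, this gives
\[
\int\|Y_P[F]\Psi\|^2\ud P\leqslant C\sup_Q\Big((1+|Q|^2)^{-1/5}\!\int|F|^2\ud r\Big)\,\|(H_0+1)^{9/10}\Psi\|^2.
\]
Now $|F_\Lambda|\leqslant F_\infty:=\prod_i(2r_i^2+1)^{-1}\in L^2(\mathrm{d}r)$, and $F_\Lambda=F_\infty$ where $|q|,|r_i|\leqslant\Lambda$. So the supremum tends to zero for $F=F_\Lambda-F_\infty$. This proves the claim, with a limit that does not depend on $\zeta$.

There is thus $\lambda_0$ such that $\|W_\Lambda(H_0+\lambda)^{-1}\|\leqslant\frac12$ for all $\lambda\geqslant\lambda_0$ and all large $\Lambda$. Hence $H_N^\Lambda>-\lambda_0$, and
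\[
(H_N^\Lambda+\lambda)^{-1}=e^D(H_0+\lambda)^{-1}\big(1+W_\Lambda(H_0+\lambda)^{-1}\big)^{-1}e^{-D}
\]
converges in norm. The limit is positive and injective, so it equals $(H_N+\lambda)^{-1}$ for a self-adjoint $H_N$. Taking norms gives $E_N^\Lambda\to E_N$.
\end{proof}

\begin{remark}
The proof shows that $\cD(H_N)=e^{D_\infty}\cD(H_0)$. The operator $D_\infty$ replaces a molecule by two atoms with relative wave-function proportional to $e^{-|x|/\sqrt2}/|x|$. Thus the molecular component is the charge of the $|x|^{-1}$ singularity of the atomic one.
\end{remark}

\begin{remark}
One has $E_0=E_1=0$. For $N=2$ the eigenvalue equation at total momentum zero is $z-\nu-c_\Lambda+2\gamma^2\int\zeta_\Lambda^2\,(2q^2-z)^{-1}\ud q=0$. By \eqref{eq:integral}, for $\nu<0$ there is a dimer, with
\begin{equation}\label{eq:dimer}
E_2=-2\omega\,,\qquad\nu+2\omega+\frac{\sqrt\omega}{4\pi}=0\,.
\end{equation}
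\end{remark}

\subsection{The break-up threshold}

By Galilei invariance, $H_N$ is the sum of the centre-of-mass kinetic energy and an internal Hamiltonian $H_N^{\rm int}$, whose spectrum also starts at $E_N$. For $N\geqslant2$ define
\[
\Sigma_N=\min_{1\leqslant k<N}\,(E_k+E_{N-k})\,.
\]

\begin{proposition}\label{prop:HVZ}
One has $E_N\leqslant\Sigma_N$ and $\sigma_{\rm ess}(H_N^{\rm int})\subset[\Sigma_N,\infty)$. The same holds at finite $\Lambda$.
\end{proposition}

The proof is in Appendix \ref{app:HVZ}. In particular $E_{N+1}\leqslant E_N\leqslant0$. We say that the $N$ particles \emph{form a cluster} if $E_N<\Sigma_N$. In that case $E_N$ is an isolated eigenvalue of $H_N^{\rm int}$.

\section{The ground state energy for large $N$}\label{sec:energy}

From now on constants do not depend on $N$ or $\Lambda$. They depend on $\nu$ only through the bounds stated for $\nu/N^2$.

\subsection{The classical energy}

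For $u,v\in H^1(\R^3)$ let $\cK=\|\nabla u\|_2^2+\frac12\|\nabla v\|_2^2$ and $\cC=2\,\mathrm{Re}\int\overline v\,u^2$. Define
\begin{equation}\label{eq:e}
e(\mu)=\inf\big\{\cK-\cC+\mu\|v\|_2^2\;:\;\|u\|_2^2+2\|v\|_2^2=1\big\}\,.
\end{equation}
By the scaling $(u,v)\mapsto n^2(u,v)(n\,\cdot)$, the infimum with mass $n$ and detuning $\nu$ is $F_\nu(n):=n^3e(\nu/n^2)$. Let $m(\mu)=\min\{0,\mu/2\}$, the energy per atom of a dispersed system. The classical binding energy per atom is
\[
G_\nu(n):=m(\nu)-\frac{F_\nu(n)}n=n^2p(\nu/n^2)\,,\qquad p:=m-e\,.
\]

\begin{lemma}\label{lem:classical}
\begin{itemize}
\item[(i)] The function $p$ is continuous and non-negative. It is positive exactly on an interval $(\mu_-,\mu_+)$, with $-\infty<\mu_-<0<\mu_+<\infty$.
\item[(ii)] If $\|v\|_2^2\leqslant M$ and $\|u\|_2^2+2M\leqslant n$, then $\cK-\cC+\nu M\geqslant F_\nu(n)$.
\item[(iii)] $G_\nu(\theta n)\geqslant\sqrt\theta\,G_\nu(n)$ for $\theta\geqslant1$.
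\end{itemize}
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:GN}
\begin{split}
|\cC|&\leqslant2\|v\|_2\|u\|_4^2\leqslant C\|v\|_2\|u\|_2^{1/2}\|\nabla u\|_2^{3/2}\leqslant\cK+C\|v\|_2^4\|u\|_2^2\,,\\
|\cC|&\leqslant2\|v\|_3\|u\|_3^2\leqslant C\|v\|_2^{1/2}\|\nabla v\|_2^{1/2}\|u\|_2\|\nabla u\|_2\leqslant\cK+C\|u\|_2^4\|v\|_2^2\,.
\end{split}
\end{equation}
Spread-out functions show that $e\leqslant m$. The first line shows that $e$ is finite and that $e(\mu)=\mu/2$ for $\mu\leqslant-C$. The second shows that $e(\mu)=0$ for $\mu\geqslant C$. Under mass-preserving dilation by $\ell$, $\cK$ scales as $\ell^{-2}$ and $\cC$ as $\ell^{-3/2}$, so $e(0)<0$. Finally $e$ is concave with slopes in $[0,\frac12]$. Hence $p$ is non-decreasing for $\mu\leqslant0$ and non-increasing for $\mu\geqslant0$, which proves (i).

For (ii), add to $u$ and $v$ distant spread-out pieces that carry the missing masses.

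For (iii), let $(u,v)$ have mass $n$ and energy $nm(\nu)-\eta$. Then $\cC\geqslant\eta$. So $\sqrt\theta\,(u,v)$ has energy at most $\theta(nm(\nu)-\eta)-(\theta^{3/2}-\theta)\eta=\theta nm(\nu)-\theta^{3/2}\eta$.
\end{proof}

\begin{theorem}\label{thm:energy}
For every $B>0$ there is $C_B$ such that, for all $N\geqslant1$ and $|\nu|\leqslant BN^2$,
\[
-C_BN^{23/8}\leqslant E_N(\nu)-N^3e(\nu/N^2)\leqslant C_BN^{11/4}.
\]
\end{theorem}

For large $N$ this follows from Propositions \ref{prop:UV}, \ref{prop:lower}, and \ref{prop:upper} below. For bounded $N$ it follows from \eqref{eq:crude} and $E_N\leqslant0$.

\subsection{Elimination of the high momenta}

For a real kernel $f$ set $X_k=\int f(k,k')\,a_{k'}^*b_{k+k'}\ud k'$. Let $T_a^K=\int_{|k|\leqslant K}k^2a_k^*a_k\ud k$.

\begin{lemma}\label{lem:exchange}
Let $S\subset\R^3$, $L>0$, and $w\geqslant0$. Assume that, for $k\in S$,
\begin{equation}\label{eq:kernel}
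w(k)\,|f(k,k')f(k,k'')|\leqslant\frac{C}{L^2+k^2+k'^2+k''^2}\,.
\end{equation}
Then, with $d(P)=\int_Sw(k)f(k,P-k)^2\ud k$,
\[
\int_Sw(k)\|X_k\Psi\|^2\ud k\leqslant\int d(P)\|b_P\Psi\|^2\ud P+\frac CL\min\big\{\langle N_aT_b\rangle,\langle N_bT_a\rangle\big\}\,.
\]
If $f$ vanishes for $|k'|>K$, then $T_a$ may be replaced by $T_a^K$.
\end{lemma}

\begin{proof}
Commuting $a_{k'}$ past $a^*_{k''}$ produces the term with $d$, plus the exchange term
\[
\int_S\iint w(k)f(k,k')f(k,k'')\,\langle a_{k''}b_{k+k'}\Psi,\,a_{k'}b_{k+k''}\Psi\rangle\ud k'\ud k''\ud k\,.
\]
Fix $\Pi=k+k'+k''$. As the remaining variables $(\xi,\eta)$ take either the atomic momenta $(k',k'')$ or the molecular momenta $(k+k',k+k'')$. In both cases the kernel is at most $C/(L^2+\xi^2+\eta^2)$, and
\[
\iint\frac{\mathrm{d}\xi\ud\eta}{\xi^2\eta^2(L^2+\xi^2+\eta^2)^2}=\frac C{L^2}\,.
\]
By Cauchy--Schwarz, the exchange term is at most $C/L$ times the integral of $\|a_{k'}b_P\Psi\|^2$ against $k'^2$ in the first case, and against $P^2$ in the second.
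\end{proof}

Let $V_K$ be the part of $A_\Lambda$ in which $|k|,|k'|\leqslant K$. It does not depend on $\Lambda$ once $\Lambda\geqslant K$. Cauchy--Schwarz with $\int_{|k|\leqslant K}k^{-2}\ud k=4\pi K$ gives, on $\cH_N$,
\begin{equation}\label{eq:low}
2|\langle V_K\rangle|\leqslant\tfrac12\langle T_a^K\rangle+CKN\langle N_b\rangle\,.
\end{equation}

\begin{proposition}\label{prop:UV}
There is $C_1\geqslant1$ such that, on $\cH_N$ and for all $K,\Lambda>0$ and $\nu\in\R$,
\[
H^\Lambda\geqslant h_K:=T_a^K+\Big(1-\frac{C_1N}K\Big)T_b+(\nu-C_1K)N_b-V_K-V_K^*\,.
\]
In particular
\begin{equation}\label{eq:crude}
E_N^\Lambda\geqslant N\,m(\nu)-CN^3.
\end{equation}
\end{proposition}

\begin{proof}
Take $S=\{|k|>K\}$, $w=k^2$, and
\[
f(k,k')=\frac{2\gamma\,\zeta_\Lambda(q)}{k^2+k'^2\,\mathbf 1_{\{|k'|>K\}}}\,.
\]
Symmetrising in $k,k'$ shows that $\int_Sk^2a_k^*X_k\ud k=A_\Lambda^*-V_K^*$. Hence
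\[
0\leqslant\int_Sk^2\|(a_k-X_k)\Psi\|^2\ud k=\langle T_a-T_a^K\rangle-2\,\mathrm{Re}\langle A_\Lambda-V_K\rangle+\int_Sk^2\|X_k\Psi\|^2\ud k\,.
\]
For $k\in S$ one has $|f|\leqslant4\gamma/(k^2+k'^2)$, so \eqref{eq:kernel} holds with $L=K$. After symmetrisation, the region $|k'|>K$ contributes to $d(P)$ at most
\[
2\gamma^2\int\frac{\zeta_\Lambda(q)^2}{2q^2+\frac12P^2}\ud q\leqslant c_\Lambda\,.
\]
The region $|k'|\leqslant K$ contributes at most $CK$. Lemma \ref{lem:exchange} therefore bounds $\int_Sk^2\|X_k\Psi\|^2\ud k$ by $(c_\Lambda+CK)\langle N_b\rangle+CNK^{-1}\langle T_b\rangle$, which gives the first claim.

For $K=C_1N$, \eqref{eq:low} gives $h_K\geqslant(\nu-CN^2)N_b$. This implies \eqref{eq:crude}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $K=N^{9/8}$ and $\Lambda\geqslant K$. For large $N$ and all $\nu\in\R$, one has $h_K\geqslant F_\nu(N)-CN^{23/8}$ on $\cH_N$.
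\end{proposition}

\begin{proof}
The term $C_1KN_b$ is $O(N^{17/8})$ and may be dropped. Put $\tau=1-C_1N^{-1/8}$ and assume $\tau\geqslant\frac12$.

\emph{Step 1: passage to a lattice.} Let $\ell=\pi/(2K)$. The Brillouin zone of $\ell\mathbb Z^3$ is the cube $\mathcal B=[-2K,2K]^3$. Atoms with $|k|>K$ and molecules with $P\notin\mathcal B$ are not affected by $V_K$. We fix their numbers and drop the kinetic energy of these molecules. The operators
\[
\mathsf a_x=\gamma\,\ell^{3/2}\int_{\mathcal B}e^{ikx}a_k\ud k\,,\qquad x\in\ell\mathbb Z^3,
\]
and the analogous $\mathsf b_x$ obey the canonical commutation relations. On states whose atoms have $|k|\leqslant K$, the sum $k+k'$ stays in $\mathcal B$. So $V_K$ acts on them as $\ell^{-3/2}\sum_x\mathsf b_x^*\mathsf a_x^2$. Also $k^2\geqslant\ell^{-2}\sum_i|1-e^{ik_i\ell}|^2$. Writing $|Z|^2=Z^*Z$, it therefore suffices to bound from below
\[
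\mathsf h=\frac\tau{\ell^2}\sum_{\{x,y\}}\Big(|\mathsf a_x-\mathsf a_y|^2+\tfrac12|\mathsf b_x-\mathsf b_y|^2\Big)-\ell^{-3/2}\sum_x\big(\mathsf b_x^*\mathsf a_x^2+\mathsf a_x^{*2}\mathsf b_x\big)+\nu M\,.
\]
The first sum runs over the edges of the lattice. The operator $M$ counts all molecules, including those outside $\mathcal B$, and $\sum_x\mathsf a_x^*\mathsf a_x+2M\leqslant N$.

\emph{Step 2: a bound for each configuration.} In the basis of occupation numbers $\sigma=(n_x,m_x)_x$, the off-diagonal entries of $\mathsf h$ are non-positive. For any positive function $\Phi$ one has
\[
2|\psi(\sigma)\psi(\sigma')|\leqslant|\psi(\sigma)|^2\frac{\Phi(\sigma')}{\Phi(\sigma)}+|\psi(\sigma')|^2\frac{\Phi(\sigma)}{\Phi(\sigma')}\,.
\]
Hence $\mathsf h$ is bounded below by the multiplication operator $(\mathsf h\Phi)/\Phi$. Choose
\[
n_0=N^{3/8},\qquad s(n)=\sqrt{n+n_0}\,,\qquad\Phi=\prod_x\ \prod_{j=1}^{n_x}\frac{s(j)}{\sqrt j}\ \prod_{j=1}^{m_x}\frac{s(j)}{\sqrt j}\,.
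\]
In $(\mathsf h\Phi)/\Phi$, removing a particle from a site with occupation $n$ gives the factor $n/s(n)$. Adding one gives the factor $s(n+1)$.

We first treat an edge with occupations $n,n'$. Use $s(n+1)\leqslant s(n)+\frac12n_0^{-1/2}$ and $n/s(n)=s(n)-n_0/s(n)$ to get
\[
\begin{split}
n+n'-\frac{n\,s(n'+1)}{s(n)}-\frac{n's(n+1)}{s(n')}&\geqslant\big(s(n)-s(n')\big)\Big(\frac n{s(n)}-\frac{n'}{s(n')}\Big)-\frac{n+n'}{2n_0}\\
&\geqslant\big(s(n)-s(n')\big)^2-\frac{n+n'}{2n_0}\,.
\end{split}
\]
Next consider a site with $n$ atoms and $m$ molecules. Set $u=s(n)-\sqrt{n_0}$ and $v=s(m)-\sqrt{n_0}$. Then $\max\{0,\sqrt n-\sqrt{n_0}\}\leqslant u\leqslant\sqrt n$, and likewise for $v$. It follows that $n\sqrt m\leqslant u^2v+\sqrt{n_0}\,(2n+m)$. The conversion terms at this site give
\[
\begin{split}
\frac{n(n-1)\,s(m+1)}{s(n)s(n-1)}+\frac{m\,s(n+1)s(n+2)}{s(m)}&\leqslant2n\sqrt m+\sqrt{n_0}\,(2n+3m)\\
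&\leqslant2u^2v+6\sqrt{n_0}\,(n+2m)\,.
\end{split}
\]
The errors add up to at most $3\ell^{-2}N/n_0+6\ell^{-3/2}\sqrt{n_0}\,N\leqslant CN^{23/8}$. Thus
\begin{equation}\label{eq:local}
\frac{\mathsf h\Phi}{\Phi}\geqslant\tau\,t-2\ell^{-3/2}\sum_xu_x^2v_x+\nu M-CN^{23/8},
\end{equation}
where $t=\ell^{-2}\sum_{\{x,y\}}\big((u_x-u_y)^2+\frac12(v_x-v_y)^2\big)$. Moreover $\sum_xv_x^2\leqslant M$ and $\sum_xu_x^2+2M\leqslant N$.

\emph{Step 3: return to the continuum.} Let $U$ be the multilinear interpolation of the values $\ell^{-3/2}u_x$. Let $U_0$ equal $\ell^{-3/2}u_x$ on the cube of side $\ell$ centred at $x$. Define $V,V_0$ from $v$ in the same way. The sum in \eqref{eq:local} is then $\ell^{-3/2}\sum_xu_x^2v_x=\int U_0^2V_0$. Jensen's inequality gives
\[
\|U\|_2^2\leqslant\sum_xu_x^2\,,\qquad\|V\|_2^2\leqslant\sum_xv_x^2\,,\qquad\cK(U,V)\leqslant t\,.
\]
Also $0\leqslant U_0\leqslant8U$ and $\|U-U_0\|_2\leqslant C\ell\sqrt t$, and the same holds for $V$. By Gagliardo--Nirenberg, all four functions have $L^4$-norm at most $CN^{1/8}t^{3/8}$. H\"older's inequality now yields
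\[
\int U_0^2V_0\leqslant CN^{3/4}t^{3/4},\qquad\Big|\int\big(U_0^2V_0-U^2V\big)\Big|\leqslant C\ell N^{1/4}t^{5/4}.
\]

If $t\geqslant C_2N^3$ with $C_2$ large, the first two terms on the right of \eqref{eq:local} have a non-negative sum. In that case we use $\nu M\geqslant F_\nu(N)$, which is Lemma \ref{lem:classical}(ii) for the zero functions. If $t\leqslant C_2N^3$, both $(1-\tau)t$ and $\ell N^{1/4}t^{5/4}$ are $O(N^{23/8})$. In that case we apply Lemma \ref{lem:classical}(ii) to $(U,V)$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $|\nu|\leqslant BN^2$ and $N\geqslant2$, then $E_N\leqslant F_\nu(N)+C_BN^{11/4}$.
\end{proposition}

\begin{proof}
Take $(u,v)$ within $1/N$ of the infimum $e(\nu/N^2)$. By \eqref{eq:GN} its kinetic energy is bounded by a constant. Put $n=N-N^{3/4}$ and $(u_n,v_n)=n^2(u,v)(n\,\cdot)$. The classical energy of this pair at detuning $\nu$ is $F_\nu(N)+O(N^{11/4})$. Define
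\[
\sigma(k,k')=\frac{2\gamma\,\zeta_\Lambda(q)\,\widehat{v}_n(P)}{k^2+k'^2+N^2}\,,\qquad\text{so that}\qquad\|\sigma\|_2^2\leqslant\frac{C\|v_n\|_2^2}N\leqslant C\,.
\]
Write this symmetric kernel as $\sum_j\sigma_j\,\psi_j\otimes\psi_j$, with $\sigma_j\geqslant0$ and $\psi_j$ orthonormal. Let $\Omega$ be the product of the one-mode squeezed atomic vacua in the modes $\psi_j$, with parameters given by $\sinh r_j\cosh r_j=\sigma_j$. Its pairing function is $\sigma$. Its one-body density matrix is at most $\sigma\sigma^*$, because $\sinh^2r_j\leqslant\sigma_j^2$. Each moment of $\cN$ in $\Omega$ is bounded in terms of $\|\sigma\|_2$.

Let $\Psi$ be obtained from $\Omega$ by the Weyl shifts $a\to a+u_n$ and $b\to b+v_n$. In $\langle H^\Lambda\rangle$, the terms containing $\sigma$ or $c_\Lambda$ add up to at most
\[
\begin{split}
&\iint\Big(\tfrac12(k^2+k'^2+N^2)|\sigma|^2-2\gamma\,\zeta_\Lambda\,\mathrm{Re}\big(\overline{\widehat v_n(P)}\,\sigma\big)\Big)\ud k\ud k'+c_\Lambda\|v_n\|_2^2\\
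&\qquad\leqslant\frac1{4\pi}\int|\widehat v_n(P)|^2\sqrt{\tfrac14P^2+\tfrac12N^2}\ud P\leqslant CN^2,
\end{split}
\]
where we used \eqref{eq:integral}. The remaining terms converge to the classical energy of $(u_n,v_n)$ as $\Lambda\to\infty$, by dominated convergence.

It remains to fix the particle number. The shift formula gives $\|(\cN-n)\Psi\|\leqslant C\sqrt N$ and $\|\cN^3\Psi\|\leqslant CN^3$. By Chebyshev's inequality, $\cN>N$ has probability at most $CN^{-1/2}$. On $\cH_j$ with $j\leqslant N$ we use $E_j^\Lambda\geqslant E_N^\Lambda$, recalling that $E_N^\Lambda\leqslant0$. For $j>N$, \eqref{eq:crude} gives $E_j^\Lambda\geqslant-C_Bj^3$. Therefore
\[
\langle H^\Lambda\rangle\geqslant E_N^\Lambda-C_B\langle\cN^3\mathbf 1_{\{\cN>N\}}\rangle\geqslant E_N^\Lambda-C_BN^{11/4}.
\]
Now let $\Lambda\to\infty$.
\end{proof}

\section{Existence and absence of clusters}\label{sec:clusters}

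\begin{theorem}\label{thm:clusters}
\begin{itemize}
\item[(i)] Let $I\subset(\mu_-,\mu_+)$ be a compact interval. For all sufficiently large $N$ and all $\nu\in N^2I$, one has $E_N<\Sigma_N$. Thus $H_N^{\rm int}$ has a ground state below its essential spectrum.
\item[(ii)] There is $C$ such that $E_N=\Sigma_N=0$ for all large $N$ and all $\nu\geqslant(\mu_++CN^{-1/8})N^2$.
\item[(iii)] There is $C$ such that $E_N=\Sigma_N=\frac N2E_2$ for all even $N\geqslant4$ and all $\nu\leqslant-CN^2$.
\end{itemize}
\end{theorem}

\subsection{The energy gained by adding one atom}

At fixed $\nu$, put $\delta_n=E_{n+1}-E_n\leqslant0$.

\begin{lemma}\label{lem:increments}
Let $I'\subset(\mu_-,\mu_+)$ be compact. For large $N$ and $\nu\in N^2I'$,
\[
\delta_N\leqslant\Big(1-\frac CN\Big)\delta_{N-1}+CN\,.
\]
\end{lemma}

\begin{proof}
We prove the inequality for all large $\Lambda$, with uniform constants, and write $H=H^\Lambda$ and $E=E_N^\Lambda$. Let $\Psi\in\cH_N$ run through a normalised sequence with $\|(H-E)\Psi\|\to0$. By Theorem \ref{thm:energy} we may assume $\langle H\rangle\leqslant Nm(\nu)-cN^3$ for some $c>0$.

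Let $K=C_1N$, and let $\widehat\phi$ be the $L^2$-normalised indicator of the ball $|k|\leqslant K$. Denote by $\alpha_y$ the annihilation operator of the atomic mode $\phi(\cdot-y)$, and put $n_y=\alpha_y^*\alpha_y$. With $\varrho=K^3/(6\pi^2)$ and $\mathrm{d}\mu(y)=\varrho\ud y$, one has
\[
\int n_y\ud\mu\leqslant N\,,\qquad V_K=\varrho\int b^*(y)\,\alpha_y^2\ud y\,,
\]
where $b(y)$ is the molecular field in position space.

\emph{Step 1: some modes are macroscopically occupied.} Proposition \ref{prop:UV} gives $|\langle V_K\rangle|\geqslant cN^3$, with a new $c>0$. On the other hand
\[
|\langle V_K\rangle|^2\leqslant N\varrho\int\langle n_y(n_y-1)\rangle\ud\mu\,.
\]
So the last integral is at least $cN^2$. Occupations $n_y\leqslant cN/2$ contribute at most $cN^2/2$ to it. Consequently
\begin{equation}\label{eq:macro}
\int\langle\alpha_y^{*7}\alpha_y^7\rangle\ud\mu\geqslant c'N^7.
\end{equation}

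\emph{Step 2: a sum rule.} Let $Q_y=\alpha_y^{*4}\alpha_y^3$, which raises $\cN$ by one. Define
\[
Z_+=\int\|Q_y\Psi\|^2\ud\mu\,,\qquad Z_-=\int\|Q_y^*\Psi\|^2\ud\mu\,.
\]
By \eqref{eq:macro}, $Z_-\geqslant c'N^7$. Also $0\leqslant[Q_y^*,Q_y]\leqslant Cn_y^6$, so that $0\leqslant Z_+-Z_-\leqslant CN^6$. Take the expectation of the identity
\[
Q^*(H-E)Q+Q(H-E)Q^*=[Q^*,[H,Q]]+Q^*Q(H-E)+(H-E)QQ^*
\]
with $Q=Q_y$, and integrate. The operators $\int Q_y^*Q_y\ud\mu$ and $\int Q_yQ_y^*\ud\mu$ are bounded on $\cH_N$. The variational principle in $\cH_{N\pm1}$ thus gives
\begin{equation}\label{eq:sumrule}
\delta_NZ_+-\delta_{N-1}Z_-\leqslant\int\big|\langle[Q_y^*,[H,Q_y]]\rangle\big|\ud\mu+o(1)\,.
\end{equation}

\emph{Step 3: the double commutator.} Separating the mode $\phi(\cdot-y)$ from all the others, write
\[
H=H_\perp+\lambda\,n_y+\big(L_1\alpha_y+L_2\alpha_y^2+\text{h.c.}\big)\,,
\]
where $H_\perp,L_1,L_2$ commute with $\alpha_y$ and $\alpha_y^*$, and $0\leqslant\lambda\leqslant K^2$. The counterterm is part of $H_\perp$.

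The operator $L_1$ has two parts. One comes from $T_a$ and creates an atom with a form factor of norm at most $K^2$. The other comes from $A_\Lambda$ and turns an atom into a molecule; its norm is at most $C\|\widehat\phi\|_1N$. The operator $L_2$ creates a molecule with a form factor of norm at most $C\|\widehat\phi\|_1$. Since $\|\widehat\phi\|_1=CK^{3/2}$, on the sectors $\cN\leqslant N$ we have
\[
\lambda\leqslant CN^2,\qquad\|L_1\|\leqslant CN^{5/2},\qquad\|L_2\|\leqslant CN^2.
\]

Let $X$ be one of $n_y,\alpha_y,\alpha_y^2$ or their adjoints, and let $d\in\{1,2\}$ be its degree. Then $R=[Q_y^*,[X,Q_y]]$ is a polynomial in $\alpha_y,\alpha_y^*$ of degree at most $d+10$. Both $Q_y$ and $Q_y^*$ annihilate the states with $n_y\leqslant2$, so both $R$ and $R^*$ annihilate those with $n_y=0$. Hence every normal-ordered monomial of $R$ has the form $\alpha_y^*(\cdots)\alpha_y$. If $L$ is the coefficient of $X$, it follows that
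\[
\int|\langle LR\rangle|\ud\mu\leqslant C\|L\|\,N^{(d+8)/2}\int\|\alpha_y\Psi\|^2\ud\mu\leqslant C\|L\|\,N^{5+d/2}\leqslant CN^8.
\]
Divide \eqref{eq:sumrule} by $Z_+$. Since $Z_-/Z_+\geqslant1-C/N$ and $\delta_{N-1}\leqslant0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clusters}(i)]
Choose a compact interval $I'\subset(\mu_-,\mu_+)$ containing $I$ in its interior, and let $p_0=\min_{I'}p>0$. Let $\varepsilon>0$ be small. Then $\nu/n^2\in I'$ for $(1-3\varepsilon)N\leqslant n\leqslant N$. We must show that $E_N<E_k+E_{N-k}$ for $1\leqslant k\leqslant N/2$.

Suppose first that $k=sN\geqslant\varepsilon N$. Theorem \ref{thm:energy} and Lemma \ref{lem:classical}(iii) give
\[
E_k+E_{N-k}-E_N\geqslant N\,G_\nu(N)\big(1-s^{3/2}-(1-s)^{3/2}\big)-C_\varepsilon N^{23/8}.
\]
This is positive for large $N$, because $G_\nu(N)\geqslant p_0N^2$.

Suppose now that $k<\varepsilon N$. Let $n_1=\lfloor(1-2\varepsilon)N\rfloor$ and $n_2=\lfloor(1-\varepsilon)N\rfloor$. Since $G_\nu$ is non-decreasing,
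\[
\frac{F_\nu(n_2)-F_\nu(n_1)}{n_2-n_1}\leqslant m(\nu)-G_\nu(n_2)\leqslant m(\nu)-p_0n_2^2\,.
\]
By Theorem \ref{thm:energy}, for large $N$ there is $j\in[n_1,n_2)$ with $\delta_j\leqslant m(\nu)-\frac12p_0N^2$. Iterate Lemma \ref{lem:increments} from $j$ onwards, and recall that $|m(\nu)|\leqslant CN^2$. For $n_2\leqslant n<N$ we obtain
\[
\delta_n\leqslant(1-C\varepsilon)\,\delta_j+C\varepsilon N^2\leqslant m(\nu)-\tfrac14p_0N^2.
\]
The last step holds for small $\varepsilon$, since $C$ does not depend on $\varepsilon$. Summing over $n$ and using \eqref{eq:crude}, we find
\[
E_N-E_{N-k}\leqslant k\big(m(\nu)-\tfrac14p_0N^2\big)\,,\qquad E_k\geqslant k\big(m(\nu)-C\varepsilon^2N^2\big)\,.
\]
If $C\varepsilon^2<p_0/4$, these bounds give $E_N<E_k+E_{N-k}$.
\end{proof}

\subsection{The two edges of the window}

Part (ii) asserts exact positivity, so no additive error can be afforded. We get around this by treating states with few molecules separately.

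\begin{proof}[Proof of Theorem \ref{thm:clusters}(ii)]
Let $K=N^{9/8}\leqslant\Lambda$ and $\nu\geqslant\mu_+N^2$. Put $M=\varepsilon N$, with $\varepsilon>0$ small and fixed.

\emph{Many molecules.} Apply Proposition \ref{prop:lower} at detuning $\mu_+N^2$, where $F$ vanishes. On states with $N_b\geqslant M$ this gives
\begin{equation}\label{eq:many}
h_K\geqslant\big(\nu-\mu_+N^2-C\varepsilon^{-1}N^{15/8}\big)N_b\,.
\end{equation}

\emph{Few molecules.} Let $N_b\leqslant2M$ on $\Psi$, and let $L=C_3M<K$. Take $S=\{L<|k|\leqslant K\}$, $w=k^2$, and
\[
f(k,k')=\frac{2\gamma\,\mathbf 1_{\{|k'|\leqslant K\}}}{k^2+k'^2\,\mathbf 1_{\{|k'|>L\}}}\,.
\]
Then $V_K^*-V_L^*=\int_Sk^2a_k^*X_k\ud k$, condition \eqref{eq:kernel} holds, and $d(P)\leqslant CK$. By Lemma \ref{lem:exchange},
\[
2|\langle V_K-V_L\rangle|\leqslant\tfrac14\langle T_a^K\rangle+4\int_Sk^2\|X_k\Psi\|^2\ud k\leqslant\Big(\frac14+\frac{CM}L\Big)\langle T_a^K\rangle+CK\langle N_b\rangle\,.
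\]
Fix $C_3$ so that the bracket is at most $\frac12$, and use \eqref{eq:low} for $V_L$. For small $\varepsilon$ and large $N$ we get, on these states,
\begin{equation}\label{eq:few}
h_K\geqslant(\nu-CK-CNM)N_b\geqslant\tfrac12\mu_+N^2N_b\,.
\end{equation}

\emph{Gluing.} Choose real functions $\theta_1,\theta_2$ of $N_b$ with $\theta_1^2+\theta_2^2=1$ and Lipschitz constant $C/M$. Let $\theta_1$ vanish for $N_b\geqslant2M$ and $\theta_2$ vanish for $N_b\leqslant M$. Only $V_K+V_K^*$ changes $N_b$, and it does so by one unit. Its matrix elements between the sectors $j$ and $j+1$ appear in $h_K-\sum_i\theta_ih_K\theta_i$ multiplied by
\[
\tfrac12\sum_i\big(\theta_i(j+1)-\theta_i(j)\big)^2\leqslant CM^{-2}\,\mathbf 1_{\{j\geqslant M-1\}}\,.
\]
Since $\|V_K\|\leqslant C(KN)^{3/2}$, this difference is at least $-C_\varepsilon N^{3/16}N_b$. Together with \eqref{eq:many} and \eqref{eq:few}, this shows that $h_K\geqslant0$ when $\nu\geqslant\mu_+N^2+CN^{15/8}$. By Proposition \ref{prop:UV}, $E_N\geqslant0$. Finally $E_N\leqslant\Sigma_N\leqslant0$.
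\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clusters}(iii)]
Let $\omega$ be as in \eqref{eq:dimer}. Take $S=\R^3$, $w=k^2+\omega$, and
\[
f(k,k')=\frac{2\gamma\,\zeta_\Lambda(q)}{k^2+k'^2+2\omega}\,.
\]
Then $\int w\,a_k^*X_k\ud k=A_\Lambda^*$, and \eqref{eq:kernel} holds with $L=\sqrt\omega$. Also $d(P)\leqslant d(0)=\gamma^2\int\zeta_\Lambda^2\,(q^2+\omega)^{-1}\ud q$. Expanding $\int w\,\|(a_k-X_k)\Psi\|^2\ud k\geqslant0$ and using Lemma \ref{lem:exchange}, we get
\[
H^\Lambda+\omega\,\cN\geqslant\Big(1-\frac{CN}{\sqrt\omega}\Big)T_b+\big(\nu+2\omega+c_\Lambda-d(0)\big)N_b\,.
\]
The coefficient of $N_b$ tends to zero as $\Lambda\to\infty$, by \eqref{eq:integral} and \eqref{eq:dimer}. The coefficient of $T_b$ is non-negative if $\nu\leqslant-CN^2$ with $C$ large. Hence $E_N\geqslant-\omega N=\frac N2E_2$. For even $N\geqslant4$, Proposition \ref{prop:HVZ} gives $E_N\leqslant\Sigma_N\leqslant\frac N2E_2$.
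\end{proof}

\section{Applications and concluding remarks}\label{sec:final}

If the conversion term in \eqref{eq:formal} is multiplied by $g$, a dilation shows that the energy becomes $g^4E_N(\nu/g^4)$. The two-body scattering amplitude is then $-(a_s^{-1}+R^*k^2+ik)^{-1}$, with $R^*=8\pi/g^2$ and $a_s^{-1}=-4\pi\nu/g^2$.

At any fixed scattering length one has $\nu/N^2\to0$. So $N$ bosons form a cluster for all large $N$, with energy
\[
\Big(\frac{8\pi}{R^*}\Big)^2e(0)\,N^3\,\big(1+O(N^{-1/8})\big)\,,\qquad e(0)<0\,.
\]
Thus $R^*$ prevents the Thomas collapse for each $N$, but the energy per particle is unbounded below.

Let $\nu_+(N)$ be the supremum of the detunings at which a cluster exists. By Theorem \ref{thm:clusters}, $\nu_+(N)/N^2\to\mu_+$. In physical terms, the $N$-body cluster first appears at the negative scattering length
\[
a_s=-\frac{R^*}{32\pi^2\mu_+N^2}\,\big(1+o(1)\big)\,.
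\]

The composition of the cluster is determined as well. One has $H_N(\nu')=H_N(\nu)+(\nu'-\nu)N_b$, so the ground state value of $\langle N_b\rangle$ lies between the right and left difference quotients of $E_N$. By Theorem \ref{thm:energy}, $\langle N_b\rangle/N\to e'(\mu)$ whenever $\nu/N^2\to\mu\in(\mu_-,\mu_+)$ and $e$ is differentiable at $\mu$.

Three parts of the picture in \cite{WPS} are not proved here. First, binding at resonance is expected for every $N\geqslant3$, whereas our argument needs $N$ large. Second, we do not prove that the lower edge of the window is asymptotically $\mu_-N^2$. For even $N$ we place it between $-CN^2$ and $(\mu_-+o(1))N^2$. For $\nu/N^2\to\mu\leqslant\mu_-$, Theorem \ref{thm:energy} shows only that the energy gain over separated dimers is $o(N^3)$. Third, background scattering, which is expected to make the energy per particle saturate, is absent from \eqref{eq:formal}.

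\appendix

\section{Proof of Proposition \ref{prop:HVZ}}\label{app:HVZ}

Let $\Lambda$ be finite. For a family $\mathfrak m$ of disjoint pairs in $\{1,\dots,N\}$, set
\[
X_{\mathfrak m}=\{x\in\R^{3N}\,:\,x_i=x_j\text{ for }\{i,j\}\in\mathfrak m\}\,,
\]
and regard each pair as a molecule. Distribute the $j$-molecule component of $\Psi\in\cH_N$ equally among the families with $j$ pairs. This identifies $\cH_N$ with the permutation-invariant vectors of $\bigoplus_{\mathfrak m}L^2(X_{\mathfrak m})$. In this picture
\[
(A_\Lambda\Psi)_{\mathfrak m}=\sqrt2\sum_{\{i,j\}\in\mathfrak m}\int\chi(r)\,\Psi_{\mathfrak m\setminus\{\{i,j\}\}}\big(\dots,x_i+\tfrac r2,\dots,x_j-\tfrac r2,\dots\big)\ud r\,,
\]
where $\chi\in L^2(\R^3)$ is a multiple of the Fourier transform of $\zeta_\Lambda$ and does not depend on $N$. This operator preserves the centre of mass. Truncating $\chi$ to $|r|\leqslant\sqrt R$ changes $H_N^\Lambda$ by $o(1)$ in norm as $R\to\infty$. We make this truncation.

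Take compactly supported trial states for $k$ and $N-k$ particles, place them far apart, and symmetrise their product. This gives $E_N^\Lambda\leqslant E_k^\Lambda+E_{N-k}^\Lambda$.

A configuration of diameter at least $R$ splits into two groups at distance at least $R/N$. Hence there is a translation-invariant, permutation-covariant partition of unity $J_0^2+\sum_IJ_I^2=1$ on $\R^{3N}$ with the following properties. The index $I$ runs over the non-empty proper subsets of $\{1,\dots,N\}$. The function $J_0$ is supported where the diameter is at most $2R$. The function $J_I$ is supported where the groups $I$ and $I^c$ are at distance at least $R/(2N)$. All the gradients are $O(1/R)$.

The localisation error is $O(R^{-2})$ for the kinetic energy. It is $O(R^{-1/2})$ for the conversion terms, which move points by at most $\sqrt R$. For large $R$, no molecule and no conversion term links $I$ with $I^c$ on the support of $J_I$. Moreover $J_I\Psi$ is symmetric within each of the two groups, so its energy is at least $\Sigma_N^\Lambda\|J_I\Psi\|^2$. Therefore
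\[
H_N^\Lambda\geqslant\Sigma_N^\Lambda-(\Sigma_N^\Lambda-E_N^\Lambda)\,J_0^2-o(1)\,.
\]
Since $J_0$ acts only on the internal variables, the same bound holds for the internal Hamiltonian. Relative to that operator $J_0$ is compact, by Rellich's theorem. Letting $R\to\infty$ shows that its essential spectrum lies in $[\Sigma_N^\Lambda,\infty)$.

Finally let $\Lambda\to\infty$. The energies converge by Theorem \ref{thm:construction}. The internal resolvents converge in norm too, because they are the fibres at total momentum zero of the full resolvents, and the fibres depend continuously on the total momentum. Their essential norms therefore converge, and both assertions pass to the limit. \qed

\end{document}
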